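# Efimov's Radial Law through Third Order in the Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shallow trimers of three identical bosons with a large scattering length $a$ obey Efimov's radial law. At first order in the effective range $r_s$, the corrections to this law are described by a running three-body parameter. We derive the law through third order in the range for finite-range pair potentials, with an error bound that is uniform from the three-atom threshold to the atom-dimer threshold. The rate of running is obtained in closed form. Beyond first order it depends on the energy, so the three-body parameter runs even at infinite $a$. This gives a new universal relation among trimer energies at unitarity, which agrees with a published model calculation. It also fixes every second-order logarithm in the positions of the three-atom and atom-dimer resonances.

*Introduction.* When the scattering length of two bosons far exceeds the range of their interaction, three such bosons form a tower of weakly bound states [1,2]. At zero range and $a=\infty$, their binding momenta are $\kappa_n=\lambda^{-n}\kappa_*$, where $\lambda=e^{\pi/s_0}$, $s_0=1.006238$, and $\kappa_*$ is the three-body parameter. Efimov's radial law continues this spectrum to finite $a$ by means of one universal function.

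The trimers accessible in experiments are deep enough for the range to matter. Building on Ref. [4], Ji, Braaten, Phillips, and Platter (JBPP) [3] found that the scattering lengths of Efimov features obey

$$a_{i,n}=\lambda^n\theta_i/\kappa_*+(J_i-n\sigma)r_s \tag{1}$$

at first order, with universal $\theta_i$, $J_i-J_j$, and $\sigma$. They traced the term linear in $n$ to a running of $\kappa_*$ with exponent $\gamma r_s/a$, and found numerically $\gamma=0.351$ and $\sigma=1.095$. The spectrum at $a=\infty$ has no correction at this order [5].

Equation (1) has been extended to mixtures [6]. Range corrections along a whole trimer branch have been described by fitted modifications of the radial law [7,8] and computed in models [9,10]. The threshold structure of the zero-range law was recently analyzed in Ref. [11]. At second order, effective field theory at fixed $a$ requires an energy-dependent three-body force [12–14].

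In this paper we let both $a$ and the energy vary, and we go two orders beyond Eq. (1). We start from the three-body Schrödinger equation, so the power counting is a result of the derivation. The energy turns out to drive a running of its own, with the same coefficient $\gamma$.

*Efimov Features.* We set $\hbar=m=1$ and consider zero total angular momentum. The pair potential is real, radial, bounded, and zero beyond a distance $r_0$. It depends analytically on a control parameter, and $1/a$ passes through zero with nonzero slope. At $1/a=0$ we assume that there is no bound dimer and no normalizable three-body state at exactly zero energy.

We write $k\cot\delta=-1/a+\frac12r_sk^2-P_sk^4+\dots$, where $r_s$ and $P_s$ may vary with $a$. Let $b$ be the binding momentum of the shallow dimer or virtual state, so that $1/a=b-\frac12r_sb^2-P_sb^4+\dots$. For an energy $E=-\kappa^2$, define

$$b=Q\cos\xi,\qquad \kappa=-Q\sin\xi,\qquad -\pi\le\xi\le-\pi/4 .$$

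The $n$th trimer meets the three-atom threshold $\xi_-=-\pi$ at $a=a_{-,n}$ and the atom-dimer threshold $\xi_*=-\pi/4$ at $a=a_{*,n}$. At unitarity, $\xi=-\pi/2$, its binding momentum is $\kappa_{T,n}$.

*Range Corrections through Third Order.* Define

$$T(s)=1-L(s),\qquad L(s)=\frac{8}{\sqrt3}\,\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)},$$

so that $T(s_0)=0$. Our main result is that, for all sufficiently small $Q$, there is a trimer at $(Q,\xi)$ if and only if

$$\nu\ln(Q/\kappa_*)+n\pi=\Theta+\Phi+R \tag{2}$$

for an integer $n$. At the two end angles, "trimer" means a threshold solution. The remainder $R$ is continuous and is $O(Q^{4-\epsilon})$ for every $\epsilon>0$, uniformly in $\xi$. The other terms are

$$\begin{aligned}
\Theta&=\Theta_0(\xi)+\Theta_1(\xi)r_sQ+\Theta_2(\xi)r_s^2Q^2+[\Theta_3(\xi)r_s^3+\Theta_P(\xi)P_s]Q^3,\\
\Phi&=c_1b+c_2b^2+c_3\kappa^2+c_4b^3+c_5b\kappa^2 .
\end{aligned}\tag{3}$$

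The five functions of $\xi$ are universal and continuous, and they vanish at unitarity. Apart from $b$, $r_s$, and $P_s$, the potential enters only through the real constants $\kappa_*,c_1,\dots,c_5$.

The exponent $\nu$ is the root near $s_0$ of

$$\begin{aligned}
T(\nu)=\mathrm{Re}\Big\{&\zeta G_1+\tfrac12\zeta^2G_1^2G_2+\tfrac14\zeta^3G_1^2G_2^2(G_1+G_3)\\
&+\Big(\frac{2P_s}{a^3}-\frac{r_s^3\kappa^2}{16a}\Big)G_1G_2(G_3+\bar G_1)-\frac{P_s\kappa^2}{2a}G_3\Big\},
\end{aligned}\tag{4}$$

where $G_k=1/T(\nu+ik)$ and

$$\zeta=\frac{r_s}{a}+\frac{r_s^2\kappa^2}{8}+\frac{3P_s\kappa^2}{2a}. \tag{5}$$

To derive Eq. (2), we reduce the problem exactly to one integral equation. We solve that equation separately at momenta of order $Q$ and of order $1/r_0$, and then join the solutions by the method of compound expansions [15]. Throughout the derivation, $\tilde O$ denotes a bound that holds uniformly in $\xi$, up to arbitrarily small powers of the variables.

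*Low-momentum Equation.* Let $2\mathbf p/\sqrt3$ be the spectator momentum. The pair then has energy $-w^2$, with $w=w_p=(p^2+\kappa^2)^{1/2}$. Pair operators act on even, square-integrable functions on the ball $r<r_0$. The Faddeev equation is $Y=-XtY$, where $t(w)$ is the pair $t$-matrix and

$$X(\mathbf p,\mathbf q)=\frac{2}{(\sqrt3\pi)^3}\frac{|c_{\mathbf k}\rangle\langle c_{\mathbf k'}|}{D},\qquad D=k^2+w_p^2=k'^2+w_q^2 .$$

Here $c_{\mathbf k}=\cos\mathbf k\cdot\mathbf r$, $\mathbf k=(\mathbf p+2\mathbf q)/\sqrt3$, and $\mathbf k'=(2\mathbf p+\mathbf q)/\sqrt3$.

For small $w$ we use the Kowalski–Noyes decomposition [16]. With $i_w=\sinh(wr)/wr$, it reads

$$t=t_{\rm pole}+t',\qquad t_{\rm pole}=-\frac{4\pi|g\rangle\langle g|}{d(w)},\qquad \langle g|i_w\rangle=1,\qquad t'|i_w\rangle=0,$$

where $d(w)=w-1/a-\frac12r_sw^2-P_sw^4+\dots$ has a simple zero at $w=b$.

The function $g$ and the S-wave part of $t'$ are analytic in $w^2$ and $b$. Indeed, the part of the free S-wave resolvent that is odd in $w$ is $-w|i_w\rangle\langle i_w|/4\pi$. Replacing its prefactor $w$ by a small nonzero constant removes the resonance and changes only $d$. The higher even waves are nonresonant and analytic in $w$, and their first odd power is $w^5$.

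Fix a small cutoff $\Lambda$, independent of $Q$. Let $\chi(p)$ equal 1 below $\Lambda/2$, a constant $\chi_1$ between $\Lambda/2$ and $\Lambda$, and 0 above $\Lambda$. We eliminate $\tilde t=t-\chi t_{\rm pole}$.

Set $\Pi=1-|i_w\rangle\langle g|$ for $p<\Lambda/2$ and $\Pi=1$ otherwise, so that $\tilde t=\Pi^T\tilde t\,\Pi$. At small momenta $\Pi c_{\mathbf k}=O(D)$, because it is analytic, even in $\mathbf k$ and $w$, and zero at $k=w=0$. Hence $\Gamma_{\mathbf p}(\mathbf q)=\Pi X(\mathbf q,\mathbf p)g$ is bounded, and $\tilde X=\Pi X\Pi^T$ has a kernel of size $O(D)$. Both fall off as $1/D$ at large momenta. The operator $\tilde X$ is compact: it is Hilbert–Schmidt at bounded momenta, and the free resolvent has small norm at large momenta.

We need $1+\tilde X\tilde t$ to be invertible at $Q=0$. First take $\chi_1$ nonreal, let $Y'$ be a null vector, and put $Y=-X\tilde tY'$. The number $\langle Y'|\tilde tY'\rangle=-\langle\tilde tY'|\tilde X\tilde tY'\rangle$ is real, which forces $\langle g|Y\rangle=0$ for $\Lambda/2<p<\Lambda$. By analyticity in $p$, this holds for all $0<p<\Lambda$. Then $tY=\tilde tY'$ is bounded and $Y$ solves the full Faddeev equation. Its wave function is $O(1/D)$ near the origin of six-dimensional momentum space, so it is normalizable. Our assumption therefore gives $Y'=0$. By the analytic Fredholm theorem, the inverse also exists for all real $\chi_1$ outside a discrete set. We fix such a value.

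With $\mathcal G=\tilde t(1+\tilde X\tilde t)^{-1}$, the remaining kernel is $\langle g|X|g\rangle-\langle\Gamma_{\mathbf p}|\mathcal G|\Gamma_{\mathbf q}\rangle$. Since $\langle g|c_{\mathbf k}\rangle=1$ at $k^2=-w^2$, the first term is a constant times $1/D$ plus an analytic function. After angular integration, $\psi=p\langle g|Y\rangle$ obeys

$$\psi(p)=K\psi(p)\equiv\int_0^\Lambda dq\,[\mathcal L(p,q)+pq\,W(p,q)]\frac{\chi(q)\psi(q)}{d(w_q)}, \tag{6}$$

where $\mathcal L$ is the Skorniakov–Ter-Martirosian kernel [17],

$$\mathcal L=\frac{4}{\sqrt3\pi}\ln\frac{p^2+pq+q^2+3\kappa^2/4}{p^2-pq+q^2+3\kappa^2/4}.$$

The induced three-body force $W$ is real, symmetric, and analytic in $b$. It is bounded together with its first derivatives in $p^2$, $q^2$, and $\kappa^2$. If $\partial$ is any one of these three derivatives, then

$$\partial\,\partial_{p^2}W=O(1/w_p),\qquad \partial_{\kappa^2}^2W=O(1/w_p+1/w_q). \tag{7}$$

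To see this, note that each derivative of $\tilde X$, or of the angular average of $\Gamma$, costs at most $1/D$ at small momenta, while $\tilde t$ has two bounded derivatives. Thus $\mathcal G-\tilde t$ and its first derivative map $L^1+L^2$ boundedly into $L^2\cap L^\infty$, and $\partial_{\kappa^2}^2\mathcal G$ is bounded on $L^2\cap L^\infty$. The claims now follow from the low-momentum integrals $\int d^3q/D=O(1)$ and $\int d^3q/(q^2D)=O(1/w_p)$. They hold for small complex $b$, and hence for $b$ derivatives too.

We study Eq. (6) in the space $\mathcal B$ of continuous functions with norm $\sup p^{-\epsilon}|\psi|$, where $\epsilon>0$ is small. We require $p^{-\epsilon}\psi\to0$ at $p=0$, and also at infinity when there is no cutoff. By Eq. (7), replacing $W$ by its Taylor polynomial $W_0+\kappa^2W_2$ changes $K$ by $\tilde O(Q^4)$ in norm. We make this replacement when constructing approximate solutions.

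*Scaling Solutions.* Let $y=(w+p)/2$, so that $w=y+\kappa^2/4y$ and $dp/w=dy/y$. Then

$$\mathcal L=\ell\Big(\ln\frac{y_p}{y_q}\Big)-\ell\Big(\ln\frac{4y_py_q}{\kappa^2}\Big),\qquad \ell(x)=\frac4{\sqrt3\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}, \tag{8}$$

and the Fourier transform of $\ell$ is $L(s)$. For $\kappa>0$, the substitution $p=\kappa\sinh x$ turns Eq. (8) into a convolution on odd functions of $x$ [18,19].

In the strip $|\mathrm{Im}\,s|<4$, $T$ has simple poles at $\pm i$ and $\pm3i$, and its only zeros are the simple zeros $\pm s_0$. Indeed, on the edges of the strip $|L|<1$ except at $\pm4i$, where $T$ has simple zeros. If the edges are indented outward at these points, $T$ avoids the negative real axis along them. The closed strip thus contains as many zeros as poles, namely four.

We will repeatedly use the following *Mellin rule*. Let $f$ grow at most as a small power on $y>y_0$. Suppose that $f-\ell*f$, with the convolution restricted to this half-line, is a finite sum of terms $y^\mu\ln^ky$ plus $\tilde O(y^{-\rho})$, where $0<\rho\le4$. Then $f$ has an expansion of the same form, with the additional exponents $\pm is_0$. This follows by dividing the Mellin transform by $T$ and shifting the contour, since $1/T-1$ decays exponentially on horizontal lines. Source terms $y^{-1}$ and $y^{-3}$ produce no term in $f$, because the poles of $T$ cancel them. The rule also holds on $y<y_0$, with $y$ replaced by $1/y$.

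Without $W$ and the cutoff, $\phi=w\psi/d$ satisfies

$$T(-iy\partial_y)\phi=U\phi,\qquad U=\frac1{aw}+\frac{r_sw}2+P_sw^3=\sum_ku_ky^k, \tag{9}$$

and $\psi=(1-U)\phi$. We classify terms by their *order* in the range, counting $r_s$ as 1 and $P_s$ as 3, and by their *degree* in $b$ and $\kappa$. Through degree 3,

$$u_3=P_s,\quad u_1=\frac{r_s}2+\frac{3P_s\kappa^2}4,\quad u_{-1}=\frac1a+\frac{r_s\kappa^2}8,\quad u_{-3}=-\frac{\kappa^2}{4a}.$$

Expansions of $\phi$ in powers and logarithms were used in Refs. [4,12,13]. We collect the logarithms into an exponent by writing

$$F=y^{i\nu}\sum_kf_ky^k,\qquad f_0=1,\qquad T(\nu-ik)f_k=\sum_lu_lf_{k-l}. \tag{10}$$

Eliminating the $f_k$ with $k\ne0$ expresses $T(\nu)$ as a sum over paths on the integers that leave 0 and first return at their last step. A step $l$ has weight $u_l$, and an intermediate site $k$ has weight $G_{-k}$. Through degree 3, the paths consist of:

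- two, four, or six unit steps;
- one step of length 3 and three opposite unit steps;
- two opposite steps of length 3.

Reversing the sequence of steps conjugates the weight. Summing these paths gives Eq. (4), with $\zeta=2u_1u_{-1}$.

A term of $F$ with order $m$ and degree $j$ is $y^{is_0+m-j}$ times a polynomial in $\ln y$. Every formal solution of this type, with $m,j\le3$, is a multiple of $F$ by a $y$-independent series. To see this, subtract the multiple that removes the pure $y^{is_0}$ terms. The leading remaining term would have to be annihilated by $T$, which is impossible. We write $S=(1-U)F$ for the corresponding series for $\psi$.

Below, $\mathrm{Pf}$ denotes the Hadamard finite part. It is unambiguous because all divergent powers have nonreal exponents. The identity

$$\mathrm{Pf}\!\int_0^\infty\frac{dq}{w_q}\,\mathcal L(p,q)\,y_q^\mu=L(i\mu)\,y_p^\mu \tag{11}$$

holds through degree 3 when the integrand is expanded in $\kappa^2$ at fixed $p$ and $q$. For $\mathrm{Re}\,\mu>1$, Eq. (8) shows that the two sides differ only by $O(\kappa^{\mathrm{Re}\,\mu+1})$. Analytic continuation in $\mu$ gives the other cases, and derivatives in $\mu$ give the terms with logarithms.

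*Universal Functions.* We now remove $W$ and the cutoff and rescale to $Q=1$. The zero-range operator $K_\xi$ has kernel $\mathcal L/(w_q-b)$. We first show that $\psi=K_\xi\psi$ has no nonzero solution that decays at infinity, using a virial argument of Weidmann's type [20].

By iterating the Mellin rule, such a solution would be $\tilde O(y^{-4})$. For $\kappa>0$ it satisfies $\tau(-i\partial_x)\psi=(1+h)\psi$, where

$$h=\frac{\alpha}{\cosh x-\alpha},\qquad \tau(s)=\frac1{L(s)}=\frac{3\sqrt3}{4\pi}(z\coth z+2z\sinh2z),$$

with $\alpha=b/\kappa\le1$ and $z=\pi s/6$. Pairing this equation with $\psi$ and with $x\psi'$ gives

$$\langle\tau-1\rangle=\langle h\rangle,\qquad\langle s\tau'\rangle=-\langle xh'\rangle .$$

These expectation values exist even at $\alpha=1$, since $\psi$ is smooth and odd. For $\alpha\le0$ the second identity is impossible, because $s\tau'>0$ for $s\neq0$ and $xh'\ge0$.

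For $0<\alpha\le1$ we combine the two identities into $\langle s\tau'-2\tau+2\rangle=\langle-xh'-2h\rangle$. The inequalities $z\coth z\le1+z^2/3$ and $z^2\le\sinh^2z$, together with the Taylor series of $\sinh2z$, give

$$s\tau'-2\tau+2\ge2-\frac{3\sqrt3}{4\pi}\Big(2+\frac{z^2}3-\frac{16z^4}3\Big)>1 .$$

On the other hand,

$$-xh'-2h\le\frac{x\sinh x-2\cosh x+2}{(\cosh x-1)^2}\le\frac13,$$

where the last step is a comparison of Taylor coefficients. This is a contradiction.

For $\kappa=0$ we take $x=\ln p$ and $h=-1/(1+e^x)$. Pairing with $\psi'$ gives $\langle h'\rangle=0$, which is also impossible.

The operator $K_\xi$ on $\mathcal B$ is norm-continuous in $\xi$, and it differs by a compact operator from convolution with $\ell$ on $p>1$. Both facts follow from its explicit kernel, which obeys the bound (15) below. A half-line convolution equation with integrable kernel and nonvanishing symbol is Fredholm, with index given by the winding number of the symbol [21]. Since $T$ is even and has two simple real zeros, the index is $+1$ if slow growth is allowed along the half-line, and $-1$ if decay is required.

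Thus $1-K_\xi$ has index $+1$. By the symmetry of $\mathcal L$, its cokernel consists of decaying solutions and is therefore zero. So $1-K_\xi$ is onto and has exactly one null vector $\psi_0$, up to a factor. We choose $\psi_0$ and a right inverse to be real and continuous in $\xi$.

To include the range, write

$$\frac{\chi}{d}=\frac{z_0+z_1+z_2+z_3+Z_4}{w-b},$$

where $z_0=1$, $z_1=r_s(w+b)/2$, $z_2=z_1^2$, and $z_3=z_1^3+P_s(w+b)(w^2+b^2)$. In the original units, $Z_4=O((p+Q)^4)$. For $m\le3$ we solve the potential-independent hierarchy

$$\psi_m=\mathrm{Pf}\!\int_0^\infty\frac{dq}{w_q}\,\mathcal L\,\phi_m,\qquad \phi_m=\frac{w}{w-b}\sum_{l=0}^mz_l\psi_{m-l}. \tag{12}$$

Restoring $Q$, we claim that there are real solutions whose behavior for $y\gg Q$ is

$$\sum_m\psi_m\simeq\mathrm{Im}(\mathcal CS),\qquad \mathcal C=C\,(2/Q)^{i\nu}, \tag{13}$$

with remainder $\tilde O(Q^4y^{m-4})$ at order $m$. Here $C$ is a series in $r_sQ$ and $P_sQ^3$ with coefficients continuous in $\xi$.

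For $m=0$, the region of bounded $y_q/Q$ and the second term of Eq. (8) contribute only $y^{-1}$, $y^{-3}$, and $O(y^{-5})$. Also $w/(w-b)=1+O(Q/y)$, so each application of the Mellin rule gains one power of $y$. This gives Eq. (13). The leading term of $C$ is nonzero because $\psi_0$ cannot decay.

For $m\ge1$, subtract from $\psi_m$ the terms of Eq. (13) already fixed by lower orders, cut off smoothly at small $y$. The rest obeys an equation for $1-K_\xi$ with a source that is $\tilde O(1/y)$ at infinity and $O(p)$ at zero. This source is in $\mathcal B$, so a solution exists. The Mellin rule gives its expansion, and uniqueness of the formal solution identifies that expansion with Eq. (13) for one value of the next coefficient of $C$.

We define $\Theta=\arg C$, expanded through third order. The freedom to add multiples of $\psi_0$ multiplies $C$ by a real series and does not affect $\Theta$. At $b=0$, $U$ is even in $x$, so $x\to-x$ conjugates $(2/Q)^{i\nu}F$. Its imaginary part is then an exact odd solution at each order. We may therefore take $C=1$ there, and $\Theta=0$ at unitarity.

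One more consequence is needed. By Eq. (8), the coefficients of $y^{-1}$ and $y^{-3}$ on the right of Eq. (12) are proportional to the moments of $\phi_m$ with weights $q$ and $4q^3+3\kappa^2q$. Equation (13) contains no such terms. Hence

$$\mathrm{Pf}\!\int_0^\infty\frac{dq}{w_q}\,q\,\phi_m=0\quad(m\le2),\qquad \mathrm{Pf}\!\int_0^\infty\frac{dq}{w_q}\,q^3\phi_0=0 . \tag{14}$$

These identities prevent $W$ from generating a nonpolynomial dependence on the energy through third order.

*Renormalization.* At fixed $p$ we expand $K$ into terms $K_j$ of degree $j$. We hold $r_s$ and $P_s$ fixed in the $z_l$ and restore their analytic dependence on $b$ at the end. For $1\le J\le4$ and $J-1\le\rho\le J$, the kernels satisfy

$$\Big|K-\sum_{j<J}K_j\Big|\le\text{const}\,\Big[\Big(\frac Qq\Big)^{\rho}\frac{p}{p^2+q^2}+\mathbf 1_{q<Q}\,\frac Qq\,\frac{p}{p^2+Q^2}\Big]. \tag{15}$$

For $q>2Q$ this is Taylor's theorem. For $q<2Q$ we bound the terms separately, using $\mathcal L=O(pq/(p^2+q^2+\kappa^2))$ and, when $b>0$, $1/(w_q-b)\le(w_q+b)/q^2$.

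Call $f$ *regular* if $f=f_0+\dots+f_3+\tilde O(Q^4)$ in $\mathcal B$, with $f_j=\tilde O(Q^jp^{4-j})$. Applying Eq. (15) to $f_j$, with $\rho$ just below $J=4-j$, gives

$$Kf=\sum_{j+l\le3}K_lf_j+\tilde O(Q^4)\qquad\text{for regular }f. \tag{16}$$

The operator $1-K_0$ is a compact perturbation of a half-line convolution operator, and $\mathcal B$ requires decay as $p\to0$. Its index is therefore $-1$. A null vector would be $\tilde O(p^4)$ by the Mellin rule and would give a normalizable zero-energy state, so there is none. Choose a real function $\omega$ outside its range and supported away from $p=0$. Then

$$(f,A)\mapsto(1-K_0)f-A\omega \tag{17}$$

is invertible.

Let $S^{(m)}$ and $F^{(m)}$ be the series truncated at order $m$, and put $e=(w\chi/d)S^{(m)}-F^{(m)}$. By Eq. (11), degree by degree,

$$\begin{aligned}
(1-K)S^{(m)}={}&\mathrm{Pf}\!\int_\Lambda^\infty\frac{dq}{w_q}\mathcal LF^{(m)}-\int_0^\Lambda\frac{dq}{w_q}(\mathcal L+pqW)\,e\\
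&-p\;\mathrm{Pf}\!\int_0^\Lambda\frac{dq}{w_q}\,qWF^{(m)} .
\end{aligned}\tag{18}$$

For $m=3$, the part of degree $j$ is a combination of $p$ and $p^3$ plus $\tilde O(p^{4-j})$. We check the three terms in turn.

1. The first term is odd and analytic near $p=0$.
2. In the second, the part of $e$ with degree $j$ is $\tilde O(q^{4-j})$. The expansion coefficients of $\mathcal L$ are homogeneous and odd in $p$. By Eq. (7), $W_0$ is linear in $p^2$ up to $O(p^3)$, and $W_2$ is independent of $p$ up to $O(p)$.
3. The third term follows from the same properties of $W$ and from one further consequence of Eq. (7),
$$W_0(p,q)-W_0(0,q)-W_0(p,0)+W_0(0,0)=O(\min(p^2,q^2)).$$

We can now solve

$$(1-K)H=\mathcal A\,\omega,\qquad H=S^{(3)}+\hat H, \tag{19}$$

through degree 3, by inverting the map (17) once at each degree. The Mellin rule improves $\hat H_j\in\mathcal B$ to $\hat H_j=\tilde O(p^{4-j})$, because the source terms $p$ and $p^3$ drop out. By the argument in item 2, $\hat H_j$ then contributes sources of the allowed form at higher degrees, which completes the induction.

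The complex amplitude $\mathcal A$ is a polynomial in $b$ and $\kappa^2$, and its constant term is nonzero. Otherwise $\mathrm{Re}\,H_0$ and $\mathrm{Im}\,H_0$ would be two independent bounded solutions of the homogeneous equation. By the symmetry of the kernel, they would define two independent functionals annihilating the range of $1-K_0$, whose codimension is one.

*Matching.* Let $\psi_{\rm s}=\psi_0+\dots+\psi_3$. Let $\mathcal C_k=\tilde O(Q^k)$ be the part of $\mathcal C$ with order $k$, and let $[\,\cdot\,]_l$ denote truncation at degree $l$. We claim that

$$(1-K)\psi_{\rm s}=\sum_{k=0}^3\mathrm{Im}\,\mathcal C_k\big[(1-K)S^{(3-k)}\big]_{3-k}+\tilde O(Q^4). \tag{20}$$

By Eq. (12), Eq. (18) holds exactly with $S^{(m)}$ and $F^{(m)}$ replaced by $\psi_{\rm s}$ and $\sum\phi_m$. We must show that Eq. (13) may be inserted in each of its terms.

1. In the first term $q>\Lambda$, so Eq. (13) applies directly.
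2. In the second, $(w-b)e/w$ is a sum of $Z_4\psi_{\rm s}$ and products $z_l\psi_m$ with $l+m\ge4$. It is regular by Eq. (13), so the estimate (16) applies.
3. In the third, split $W$ into its Taylor polynomial linear in $q^2$ and $\kappa^2$, and a rest of size $O(q^3+\kappa^2q)$. The rest may be integrated term by term with error $\tilde O(Q^4)$. For the polynomial, the exact and term-by-term integrals differ by the moments in Eq. (14), up to $\tilde O(Q^4)$. Those moments vanish.

This proves Eq. (20). The function

$$\psi_{\rm h}=\sum_{k=0}^3\mathrm{Im}\,\mathcal C_k\big[H-S^{(3-k)}\big]_{3-k}$$

is regular. Equations (16), (19), and (20) therefore give

$$(1-K)(\psi_{\rm s}+\psi_{\rm h})=\mathrm{Im}(\mathcal C\mathcal A)\,\omega+\tilde O(Q^4). \tag{21}$$

It remains to pass from this approximate solution to the exact spectrum. Define $\mathcal N(\psi)=Q^{-1-\epsilon}\int_Q^{2Q}\psi_0\psi\,dp$, which is uniformly bounded on $\mathcal B$. Consider

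$$(1-K)\psi-A\omega=f,\qquad\mathcal N(\psi)=N. \tag{22}$$

This problem for $(\psi,A)$ has a uniformly bounded inverse for small $Q$. To construct it, split $f$ into low- and high-momentum parts by a partition of unity that varies linearly in $\ln p$ between $Q^{2/3}$ and $Q^{1/3}$. For the low part, invert $1-K_\xi$ subject to $\mathcal N=N$, and cut off the result in the same way between $Q^{1/3}$ and $Q^{1/6}$. For the high part, invert the map (17), and cut off the result between $Q^{2/3}$ and $Q^{5/6}$.

The commutators with these cutoffs are $O(1/|\ln Q|)$, because the weighted kernels decay exponentially in $|\ln(p/q)|$. Replacing $K$ by $K_\xi$ or $K_0$ on the two supports costs $O(Q^{1/6})$. A Neumann series thus gives a uniformly bounded right inverse. It is also a left inverse, because $K$ is compact for $Q>0$ and the problem has index zero.

Now solve Eq. (22) with $f=0$ and $N=\mathcal N(\psi_{\rm s}+\psi_{\rm h})$, which is nonzero for small $Q$. By uniqueness, Eq. (6) has a nonzero solution exactly when $A=0$. The number $A$ is real and continuous in $Q$ and $\xi$, and Eq. (21) gives $A=\mathrm{Im}(\mathcal C\mathcal A)+\tilde O(Q^4)$. Since $|\mathcal C\mathcal A|$ is bounded away from zero, $A=0$ is equivalent to

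$$\Theta-\nu\ln(Q/2)+\arg\mathcal A+\tilde O(Q^4)=n\pi .$$

Choose $\kappa_*$ so that $\arg\mathcal A+\nu\ln(2/\kappa_*)$ vanishes at $Q=0$. This expression is analytic in $b$ and $\kappa^2$, and its Taylor polynomial of degree 3 is $\Phi$. This completes the derivation of Eq. (2). By continuity in $Q$, that equation has a solution for every $\xi$ and every large $n$.

*Running Efimov Parameter.* The logarithm in Eq. (2) takes its zero-range form $s_0\ln(Q/\bar\kappa_*)$ if we define

$$\bar\kappa_*=\kappa_*(Q/\kappa_*)^{1-\nu/s_0}.$$

Expanding Eq. (4) gives $\nu/s_0=1+\gamma\zeta+\gamma_2\zeta^2+O(Q^3)$, with

$$\gamma=\frac{\mathrm{Re}\,G_1}{s_0T'},\qquad \gamma_2=\frac{\mathrm{Re}(G_1^2G_2)+2s_0\gamma\,\mathrm{Re}\,G_1'-s_0^2\gamma^2T''}{2s_0T'}. \tag{23}$$

All functions here are evaluated at $s_0$, where

$$T'=1.35278,\qquad T''=-1.53164,\qquad \mathrm{Re}\,G_1'=0.88499,$$
$$G_1=0.47732-0.54767i,\qquad G_2=0.54489-0.04831i .$$

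Thus $\gamma=0.35066$, $\gamma_2=0.2757$, and $\sigma\equiv\gamma\ln\lambda=1.0948$. At first order $\bar\kappa_*$ is the running parameter of JBPP, and $\gamma$ and $\sigma$ agree with their numerical values.

At unitarity $\zeta=r_s^2\kappa^2/8$, so the running continues. Equation (2) reduces there to $\nu\ln(\kappa/\kappa_*)+n\pi=c_3\kappa^2+R$. Taking $r_s\neq0$ at resonance to set the units of the constants, we obtain

$$\kappa_{T,n}=\kappa_n\Big[1+\Big(\frac{n\sigma}{8}+I_T\Big)(r_s\kappa_n)^2+O(\kappa_n^{4-\epsilon})\Big], \tag{24}$$

where $I_T=c_3/(s_0r_s^2)$. There is no correction at first or third order.

At the two thresholds, put $\varrho=r_s/a$, with $r_s$ evaluated at the feature. Then $\nu/s_0=1+\gamma\varrho+g_i\varrho^2+\dots$, where $g_-=\gamma_2$ and $g_*=\gamma_2+\gamma/8$. With $\theta_i=e^{-\Theta_0(\xi_i)/s_0}/\cos\xi_i$, Eq. (2) becomes

$$(1+\gamma\varrho+g_i\varrho^2)\ln\frac{a\kappa_*}{\theta_i}=n\ln\lambda+J_i\varrho+\text{const}\cdot\varrho^2+O(n\varrho^3),$$

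where

$$J_i=\frac12+\frac1{s_0}\Big[\gamma\Theta_0(\xi_i)-\frac{\Theta_1(\xi_i)}{\cos\xi_i}-\frac{c_1}{r_s}\Big].$$

The constant $c_1$ cancels in $J_*-J_-$, which proves that this difference is universal. Iterating twice, with $N_{i,n}=J_i-n\sigma$, gives

$$a_{i,n}=\frac{\theta_i}{\kappa_n}+N_{i,n}r_s+\Big(-\frac12N_{i,n}^2+\beta_iN_{i,n}+I_i\Big)\frac{r_s^2\kappa_n}{\theta_i}+O(n^3\lambda^{-2n}). \tag{25}$$

The constants $I_i$ are independent of $n$. The coefficients $\beta_i=g_i/\gamma-\gamma$ are universal:

$$\beta_-=0.436,\qquad\beta_*=\beta_-+\tfrac18=0.561 .$$

The first two terms of Eq. (25) are Eq. (1). The $n$ dependence of the third term involves no new parameter.

Equation (25) also corrects the resummed formula proposed in Ref. [3]. Expanding that formula gives $+n^2\sigma^2/2$ in the second-order coefficient, whereas Eq. (25) has $-n^2\sigma^2/2$. The difference arises because the zero-range value of $a$ was inserted there in the exponent $\gamma r_s/a$. Solving for $a$ self-consistently reverses the sign.

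*Comparison with a Model.* Let $\rho_n=\kappa_{T,n}^2/\kappa_{T,n+1}^2$ be the ratio of successive energies at unitarity. Eliminating $I_T$ from Eq. (24) gives the universal relation

$$\rho_{n+1}=\lambda^2+\Big(\frac{\rho_n}{\lambda^2}-1\Big)+\frac\sigma4(1-\lambda^{-2})(r_s\kappa_n)^2+O(\kappa_n^{4-\epsilon}), \tag{26}$$

where $\lambda^2=515.035$ and $\frac\sigma4(1-\lambda^{-2})=0.2732$. The term proportional to $\sigma$ comes entirely from the running with energy.

Schmidt, Rath, and Zwerger [9] tabulated $\rho_n$ for a two-channel model. For their broad resonance, $s_{\rm res}=100$, they report $\rho_0=530.871$. Their parameters give $r_s=2.85\,l_{\rm vdW}$, and they quote $\kappa_{T,0}=0.26/l_{\rm vdW}$ for broad resonances, where $l_{\rm vdW}$ is the van der Waals length. Using $\kappa_*\simeq\lambda\kappa_{T,1}$, we have $r_s\kappa_*=0.73$. These inputs determine the next ratio:

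| | $\rho_1$ |
|---|---|
| Zero range, or first order | 515.035 |
| Eq. (26) without the running term | 515.066 |
| Eq. (26) | 515.211(6) |
| Ref. [9] | 515.206 |

The quoted uncertainty reflects only the rounding of $\kappa_{T,0}$ and omits the fourth-order terms. The running accounts for about four fifths of the departure of $\rho_1$ from $\lambda^2$. The model is not a local potential, so the agreement also tests the relation outside the class for which we derived it.

*Summary.* We have derived Efimov's radial law through third order in the range along entire trimer branches, with a uniform error bound. All of its logarithms of the scale $Q$ come from one exponent, Eq. (4), which depends on the energy as well as on two-body parameters. Beyond $\kappa_*$, one three-body constant enters at first order, two at second order, and two at third order. Equations (24)–(26) are the resulting extensions of the first-order relations for $\kappa_{T,n}$, $a_{-,n}$, and $a_{*,n}$.

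The functions in $\Theta$ are defined by the linear equations (12), but we have not evaluated them away from unitarity. Recombination minima, deep dimers, and van der Waals tails lie outside the present derivation.
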